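\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{local}[theorem]{Local Notation}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\gen}{\mathsf{g}}
\newcommand{\htpy}{\mathsf{h}}
\newcommand{\Nor}{\mathsf{N}}
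\newcommand{\Weyl}{\mathsf{W}}
\newcommand{\Cyc}{\mathsf{C}}
\newcommand{\uhom}{\underline{\mathrm{hom}}}
\newcommand{\wEF}{\widetilde{E}\mathcal{F}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coInd}{coInd}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Gluing functors for genuine $G$-objects via telescopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, Ayala, Mazel-Gee, and Rozenblyum expressed the gluing functors of the geometric stratification of genuine $G$-objects in terms of proper Tate constructions. We give a short proof of their formula. Each side is computed by telescopes of tensor powers of a single map, and geometric fixedpoints carry one such telescope to another. The argument needs no monoidal structure on the coefficients. It also yields the vanishing results behind their description of derived Mackey functors for $\Cyc_{p^n}$.
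\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}

Fix a finite group $G$ and a presentable stable $\infty$-category $\cM$. The genuine $G$-objects in $\cM$ form the $\infty$-category $\cM^{\gen G} := \Sp^{\gen G} \otimes \cM$. For $\cM = \Sp$ these are genuine $G$-spectra, and for $\cM = \Mod_\ZZ$ they are derived Mackey functors.

Each subgroup $H \subseteq G$ has a Weyl group $\Weyl(H) := \Nor(H)/H$ and a geometric fixedpoints functor
\[
\Phi^H \colon \cM^{\gen G} \longrightarrow \cM^{\htpy \Weyl(H)} := \Fun(B\Weyl(H),\cM)~,
\]
with a right adjoint $\rho^H$. The reconstruction theorem of \cite{strat} assembles $\cM^{\gen G}$ from the $\infty$-categories $\cM^{\htpy \Weyl(H)}$ along the \emph{gluing functors}
\[
\Gamma^H_K := \Phi^K \circ \rho^H \colon \cM^{\htpy \Weyl(H)} \longrightarrow \cM^{\htpy \Weyl(K)}~.
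\]
To compute with it, one needs a formula for these functors. The main theorem of \cite{AMR} (Theorem A there) provides one, and our purpose is to prove it more simply.

\begin{maintheorem}[Theorem \ref{thm.gluing}]
\label{thm.A}
Suppose that $\cM$ is compactly generated, and let $H$ and $K$ be subgroups of $G$. There is an equivalence
\[
\Gamma^H_K(E)
\simeq
\bigoplus_{[g] \in \Weyl(H) \backslash C(H,K) / \Weyl(K)}
\Ind_{(\Nor(H) \cap \Nor(gKg^{-1}))/gKg^{-1}}^{\Weyl(K)}
E^{\tau (gKg^{-1}/H)}
\]
in $\cM^{\htpy \Weyl(K)}$, natural in $E \in \cM^{\htpy \Weyl(H)}$. Here
\begin{itemize}
\item $C(H,K) := \{ gK \in G/K : H \subseteq gKg^{-1} \subseteq \Nor(H) \}$,
\item $(-)^{\tau J}$ is the proper Tate construction, a hom-object in a Verdier quotient (Definition \ref{defn.tate}), and
\item the induction is along the injective homomorphism $x \mapsto g^{-1}xg$.
\end{itemize}
\end{maintheorem}

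In \cite{AMR}, the coefficients are also assumed to be symmetric monoidal and rigid. We use neither assumption, and even compact generation is needed only for the definition of $(-)^{\tau J}$ (Remark \ref{rmk.general.coefficients}).

The proof rests on one construction. For a finite group $Q$ and a finite $Q$-set $T$, let $S^0 \to A_T$ be the cofiber of $T_+ \to S^0$. For a second finite $Q$-set $X$ and $E \in \cM^{\htpy Q}$, form the telescope
\[
\Tel_T(X;E) := \colim_n \ \uhom \big( \Sigma^\infty X_+ \, , \, A_T^{\otimes n} \otimes E \big)~.
\]
We show the following.
\begin{enumerate}
\item $\Tel_T(Q/J;E)$ is zero if $J$ fixes a point of $T$.
\item $\Tel_T(Q/J;E)$ is $E^{\tau J}$ if every proper subgroup of $J$ fixes a point of $T$ but $J$ does not.
\item $\Gamma^H_K(E) \simeq \Tel_{T^H}((G/K)^H;E)$ for a suitable finite $G$-set $T$.
\end{enumerate}
Every $\Weyl(H)$-orbit of $(G/K)^H$ falls under (1) or (2), and those falling under (2) make up $C(H,K)$. This is Theorem \ref{thm.A}.

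The same telescope handles the first application in \cite{AMR}.

\begin{maintheorem}[Theorem \ref{thm.cyclic}]
\label{thm.B}
For $G = \Cyc_{p^n}$ and $\cM = \Mod_\ZZ$, the gluing functors between consecutive strata are the Tate constructions $(-)^{\mathsf{t} \Cyc_p}$. The gluing functors between strata that are further apart vanish, as does every composite of two non-identity gluing functors.
\end{maintheorem}

\subsection{Miscellaneous remarks}

\begin{remark}
The original proof of Theorem \ref{thm.A} occupies \cite[\S\S 3--6]{AMR} and has two stages. The first identifies the proper Tate construction with the geometric fixedpoints of a Borel-complete object \cite[Proposition 5.9]{AMR}. It passes to the Ind-completion of the large $\infty$-category $\cM^{\htpy G}$, compares closed ideals there, and applies a projection formula that depends on rigidity. The second stage factors $\rho^H$ through genuine $\Weyl(H)$- and $\Nor(H)$-objects, applies another projection formula, and reduces to the first stage by a series of lemmas on bisets.

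We need neither this Ind-completion, nor closed ideals, nor the projection formulas, nor genuine objects for any group other than $G$. The functor $\rho^H$ enters only through its defining adjunction. The comparison with Borel-complete objects is now the special case $H=e$ of the theorem rather than an input to it.
\end{remark}

\begin{remark}
No result of \cite{AMR} is used below. Apart from standard facts about genuine $G$-spectra (Recollection \ref{rec.spectra}), the only external input to Theorem \ref{thm.A} is the general formula for mapping spectra in a Verdier quotient (Recollection \ref{rec.verdier}).
\end{remark}

\begin{remark}
Theorem \ref{thm.B} is the content of \cite[Theorem 7.2]{AMR}. The reconstruction theorem of \cite{strat} turns it into the limit description of $\Mod_\ZZ^{\gen \Cyc_{p^n}}$ in \cite[Theorem B]{AMR}. We do not reprove the reconstruction theorem, nor the later computations of Picard groups and cohomology in \cite{AMR}.
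\end{remark}

\subsection{Relations with existing literature}

The formula of Theorem \ref{thm.A} is due to Ayala, Mazel-Gee, and Rozenblyum, and so is the idea of deriving it from the $\Weyl(H)$-orbits of $(G/K)^H$. Our Proposition \ref{prop.gluing.telescope} is close in spirit to a description of $\Gamma^H_K$ that is indicated in \cite[Remark 6.8]{AMR}.

Kaledin \cite[\S 7]{Kal1} was the first to describe the gluing of derived Mackey functors by a Tate cohomology defined through a Verdier quotient. He computes this cohomology using adapted complexes (see also \cite[Lemma 7.9]{Kal2}), and Proposition \ref{prop.tate.telescope} is a homotopical version of that method. For the ordinary Tate construction, the comparison with a Verdier quotient is in \cite[\S I.3]{NS}. Krause \cite{Kra} describes the geometric fixedpoints of compact $G$-spectra by such a quotient, and Quigley--Shah \cite{QS} study the functors $\Gamma^H_K$ for spectra as generalized Tate constructions.

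The telescope itself is standard. It is dual to an Adams tower, and Mathew--Naumann--Noel \cite{MNN} use it to construct localizations. Its version for representation spheres appears in \cite[Proposition 5.10]{AMR}, where it is attributed to Mathew and deduced from the first stage described above. What is new here is to compare the telescope with the Verdier quotient directly and then to run the entire proof through it.

Vanishing results like those of Theorem \ref{thm.B} go back to \cite[\S 7]{Kal1} and \cite[\S I.2]{NS}. The proof in \cite{AMR} invokes the latter, while ours uses the nilpotence of an Euler class.

\subsection{Outline}

\begin{itemize}
\item[\S\ref{sec.genuine}:] We collect the facts that we need about genuine $G$-objects.
\item[\S\ref{sec.tate}:] We compute the proper Tate construction as a telescope.
\item[\S\ref{sec.gluing}:] We compute the gluing functors as telescopes and prove Theorem \ref{thm.A}.
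\item[\S\ref{sec.cyclic}:] We prove Theorem \ref{thm.B}.
\end{itemize}

\subsection{Notation and conventions}

All groups are finite, and $\cM$ is a presentable stable $\infty$-category. Tensor products of presentable $\infty$-categories are Lurie's, so that $\cM^{\htpy Q} \simeq \Sp^{\htpy Q} \otimes \cM$. We write $\map$ for mapping spectra and $(-)^\vee$ for duals.

A \emph{finite $Q$-complex} is a finite $Q$-CW complex, for instance a finite $Q$-set. We put $\bS[X] := \Sigma^\infty X_+$, and we denote a pointed $Q$-space and its suspension spectrum by the same symbol. These are taken in $\Sp^{\gen Q}$ or $\Sp^{\htpy Q}$ according to context.

\section{Genuine $G$-objects and their geometric fixedpoints}
\label{sec.genuine}

This section records standard facts about genuine $G$-spectra and explains how to add coefficients.

\begin{recollection}
\label{rec.spectra}
For the following, see \cite[Chapters II--III]{LMS}, or \cite[\S 5.1]{strat} for the $\infty$-categorical language.
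\begin{enumerate}
\item The compact objects of $\Sp^{\gen G}$ are the dualizable ones, and they include the suspension spectra of finite $G$-complexes. For a finite $G$-set $S$, the object $\bS[S]$ is self-dual. Dualizability and self-duality persist in $\Sp^{\htpy G}$.
\item The functor $\Phi^H \colon \Sp^{\gen G} \to \Sp^{\htpy \Weyl(H)}$ is symmetric monoidal and preserves colimits. There is a symmetric monoidal equivalence $\Phi^H \circ \Sigma^\infty \simeq \Sigma^\infty \circ (-)^H$ of functors on pointed $G$-spaces.
\item Let $\wEF$ be the pointed $G$-space whose $L$-fixedpoints are $S^0$ if $L$ contains a conjugate of $K$, and are contractible otherwise. Then
\[
\Phi^K \simeq \map \big( \bS[G/K] \, , \, \wEF \otimes - \big)~,
\]
where $\Weyl(K)$ acts through its right action on $G/K$.
\end{enumerate}
By definition, the functor $\Phi^H$ on $\cM^{\gen G}$ is obtained from the one on $\Sp^{\gen G}$ by tensoring with $\cM$.
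\end{recollection}

\begin{notation}
Let $\cC$ be a presentable stable $\infty$-category and let $Y \in \cC$. We write $\uhom(Y,-) \colon \cC \otimes \cM \to \cM$ for the right adjoint of $m \mapsto Y \otimes m$. It is functorial and exact in both variables. For example, $\uhom(\bS[Q/L],E) \simeq E^{\htpy L}$ for $E \in \cM^{\htpy Q}$.
\end{notation}

\begin{observation}
\label{obs.hom}
The following equivalences are natural in all variables.
\begin{enumerate}
\item If $F \colon \cC \to \cD$ preserves colimits and $\rho$ is the right adjoint of $F \otimes \cM$, then $\uhom(Y,\rho E) \simeq \uhom(FY,E)$, because adjoints compose.
\item If $Y$ is compact, then $\uhom(Y,-) \simeq \map(Y,-) \otimes \cM$. Indeed, both functors in the adjunction $Y \otimes - \dashv \map(Y,-)$ preserve colimits, so the adjunction can be tensored with $\cM$.
\item If $\cC$ is presentably symmetric monoidal and $A \in \cC$ is dualizable, then $\uhom(Y \otimes A^\vee , E) \simeq \uhom(Y , A \otimes E)$.
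\end{enumerate}
\end{observation}

\section{The proper Tate construction as a telescope}
\label{sec.tate}

In this section we recall the proper Tate construction and compute it as a telescope (Proposition \ref{prop.tate.telescope}). Only homotopy actions are involved.

\begin{local}
Let $Q$ be a group and $J \subseteq Q$ a subgroup, with Weyl group $\Weyl_Q(J)$. Let $\cI_J \subseteq \cM^{\htpy Q}$ be the thick subcategory generated by the objects $\bS[S] \otimes E$, where $E \in \cM^{\htpy Q}$ and $S$ is a finite $Q$-set with $S^J = \varnothing$.
\end{local}

\begin{definition}
\label{defn.tate}
Suppose that $\cM$ is compactly generated, so that its objects are the exact functors $(\cM^\omega)^{\mathrm{op}} \to \Sp$. The \emph{proper $J$-Tate construction} of $E \in \cM^{\htpy Q}$ is the object $E^{\tau J} \in \cM^{\htpy \Weyl_Q(J)}$ given on compact objects $m \in \cM^\omega$ by
\[
\map_\cM ( m , E^{\tau J} ) := \map_{\cM^{\htpy Q}/\cI_J} \big( \bS[Q/J] \otimes m \, , \, E \big)~.
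\]
The Weyl group acts through its right action on $Q/J$.\footnote{The Verdier quotient is formed in a larger universe. The proof of Proposition \ref{prop.tate.telescope} shows that these mapping spectra are small.}
\end{definition}

\begin{remark}
For rigidly-compactly generated symmetric monoidal $\cM$, this is \cite[Definition 4.5]{AMR}. Indeed, $\cI_J$ is then the thick ideal generated by the objects $\bS[Q/L] \otimes \mathbf{1}$ for which $L$ contains no conjugate of $J$. The displayed formula spells out the $\cM$-valued hom in the quotient, on which $\cM^\omega$ acts.
\end{remark}

\begin{recollection}
\label{rec.verdier}
Let $\cI$ be a full stable subcategory of a stable $\infty$-category $\cC$. By \cite[Theorem I.3.3(ii)]{NS}, the spectrum $\map_{\cC/\cI}(Y,E)$ is the filtered colimit of $\map_\cC(Y,\cofib(Z \to E))$ over $(Z \to E) \in \cI_{/E}$. So there is a fiber sequence
\[
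\colim_{Z \in \cI_{/E}} \map_\cC(Y,Z) \longrightarrow \map_\cC(Y,E) \longrightarrow \map_{\cC/\cI}(Y,E)~,
\]
natural in $Y$.
\end{recollection}

\begin{notation}
For a finite $Q$-complex $T$, define $a_T$ by the cofiber sequence
\[
T_+ \longrightarrow S^0 \xrightarrow{\ a_T \ } A_T
\]
of pointed $Q$-spaces. The objects $D_T^n := (A_T^\vee)^{\otimes n}$ form a tower $\cdots \to D_T^1 \to D_T^0 = \bS$ with maps $\mathrm{id} \otimes a_T^\vee$. For a finite $Q$-set $X$ and $E \in \cM^{\htpy Q}$, we set
\[
\Tel_T(X;E)
:=
\colim_n \ \uhom \big( \bS[X] \otimes D_T^n \, , \, E \big)
\simeq
\colim_n \ \uhom \big( \bS[X] \, , \, A_T^{\otimes n} \otimes E \big)~.
\]
This is an exact functor of $E$. It is also a contravariant functor of $X$ that carries finite disjoint unions to products. In particular, automorphisms of $X$ act on it.
\end{notation}

\begin{definition}
A finite $Q$-complex $T$ \emph{isolates} $J$ if $T^J = \varnothing$ and $T^L \neq \varnothing$ for every proper subgroup $L \subsetneq J$.
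\end{definition}

\begin{prop}
\label{prop.tate.telescope}
If $\cM$ is compactly generated and $T$ isolates $J$, then there is an equivalence $\Tel_T(Q/J;E) \simeq E^{\tau J}$ in $\cM^{\htpy \Weyl_Q(J)}$, natural in $E$.
\end{prop}

\begin{lemma}
\label{lem.vanishing}
Let $T$ be a finite $Q$-complex.
\begin{enumerate}
\item If $T^L \neq \varnothing$, then $\Tel_T(Q/L;E) \simeq 0$ for all $E$.
\item If $T$ isolates $J$, then $\Tel_T(Q/J;Z) \simeq 0$ for all $Z \in \cI_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An $L$-fixed point of $T$ gives an $L$-equivariant section of $T_+ \to S^0$, so $a_T$ is $L$-equivariantly null. Hence every transition map in $\Tel_T(Q/L;E) \simeq \colim_n (A_T^{\otimes n} \otimes E)^{\htpy L}$ is null.

(2) By exactness we may assume that $Z = \bS[S] \otimes E$ with $S^J = \varnothing$. Since $\bS[S]$ is self-dual, we have
\[
\Tel_T(Q/J;\bS[S] \otimes E) \simeq \Tel_T(Q/J \times S;E)~.
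\]
Each orbit of $Q/J \times S$ contains a point $(eJ,s)$. Its stabilizer is a proper subgroup of $J$, because $J$ does not fix $s$, and it therefore fixes a point of $T$. Now apply (1) to each orbit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.tate.telescope}]
Write $\cC := \cM^{\htpy Q}$. For $m \in \cM^\omega$, put $Y_n := \bS[Q/J] \otimes D_T^n \otimes m$. Since $m$ is compact, for every $Z \in \cC$ we have
\begin{equation}
\label{eq.compact}
\colim_n \map_\cC(Y_n,Z) \simeq \map_\cM \big( m , \Tel_T(Q/J;Z) \big)~.
\end{equation}
Consider the maps
\[
\colim_n \map_\cC(Y_n,E)
\xrightarrow{\ u \ }
\colim_n \map_{\cC/\cI_J}(Y_n,E)
\xleftarrow{\ v \ }
\map_{\cC/\cI_J}(Y_0,E)~.
\]
They are natural in $m$, in $E$, and in automorphisms of $Q/J$. The left term is $\map_\cM(m,\Tel_T(Q/J;E))$ and the right term is $\map_\cM(m,E^{\tau J})$. So it suffices to show that $u$ and $v$ are equivalences.

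By Recollection \ref{rec.verdier}, the fiber of $u$ is $\colim_{Z \in (\cI_J)_{/E}} \colim_n \map_\cC(Y_n,Z)$. This vanishes by \eqref{eq.compact} and Lemma \ref{lem.vanishing}(2).

The cofiber of $Y_{n+1} \to Y_n$ is $\bS[T]^\vee \otimes Y_n$. As $T^J = \varnothing$, the cells of $T$ are indexed by orbits $S$ with $S^J = \varnothing$, and each $\bS[S]$ is self-dual. So this cofiber lies in $\cI_J$. Thus the tower $(Y_n)$ consists of equivalences in $\cC/\cI_J$, and $v$ is an equivalence.
\end{proof}

\section{The gluing functors}
\label{sec.gluing}

We now establish Theorem \ref{thm.A}. We restate it first, and prove it once the gluing functor has been written as a telescope.

\begin{local}
Let $H$ and $K$ be subgroups of $G$. For $g \in G$, write $K_g := gKg^{-1}$. Let $T$ be the disjoint union of the orbits $G/L$ for which $L$ contains no conjugate of $K$. Then for every subgroup $L \subseteq G$,
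\begin{equation}
\label{eq.T}
T^L = \varnothing
\quad \Longleftrightarrow \quad
L \text{ contains a conjugate of } K~.
\end{equation}
The set $X := (G/K)^H = \{ gK : H \subseteq K_g \}$ has a left action of $\Weyl(H)$ and a commuting right action of $\Weyl(K)$. Both actions preserve the subset $C(H,K) \subseteq X$.
\end{local}

\begin{theorem}
\label{thm.gluing}
If $\cM$ is compactly generated, then there is an equivalence
\[
\Gamma^H_K(E)
\simeq
\bigoplus_{[g] \in \Weyl(H) \backslash C(H,K) / \Weyl(K)}
\Ind_{(\Nor(H) \cap \Nor(K_g))/K_g}^{\Weyl(K)} E^{\tau(K_g/H)}
\]
in $\cM^{\htpy \Weyl(K)}$, natural in $E \in \cM^{\htpy \Weyl(H)}$.
\end{theorem}

\begin{prop}
\label{prop.gluing.telescope}
There is an equivalence $\Gamma^H_K(E) \simeq \Tel_{T^H}(X;E)$ in $\cM^{\htpy \Weyl(K)}$, natural in $E$. Here the telescope is formed for the group $\Weyl(H)$, and $\Weyl(K)$ acts on it through $X$.
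\end{prop}

\begin{proof}
For every subgroup $L \subseteq G$, taking $L$-fixedpoints carries $a_T$ to $a_{T^L}$. This map is the identity of $S^0$ if $T^L$ is empty, and is null otherwise. So $\colim_n A_T^{\wedge n} \simeq \wEF$ by \eqref{eq.T}. By Recollection \ref{rec.spectra}(1,3), on $\Sp^{\gen G}$ we therefore have
\[
\Phi^K \simeq \colim_n \map \big( \bS[G/K] \otimes D_T^n \, , \, - \big)~,
\]
where each $\bS[G/K] \otimes D_T^n$ is compact. Tensoring with $\cM$ preserves colimits of colimit-preserving functors. So by Observation \ref{obs.hom}(2), the same formula holds on $\cM^{\gen G}$ with $\uhom$ in place of $\map$. Using Observation \ref{obs.hom}(1), we obtain
\begin{align*}
\Phi^K \rho^H E
&\simeq \colim_n \ \uhom \big( \bS[G/K] \otimes D_T^n \, , \, \rho^H E \big) \\
&\simeq \colim_n \ \uhom \big( \Phi^H ( \bS[G/K] \otimes D_T^n ) \, , \, E \big) \\
&\simeq \colim_n \ \uhom \big( \bS[X] \otimes D_{T^H}^n \, , \, E \big)~.
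\end{align*}
The last step is Recollection \ref{rec.spectra}(2): the functor $\Phi^H$ carries $\bS[G/K]$ to $\bS[X]$ and $a_T$ to $a_{T^H}$, and it preserves tensor products and duals. Throughout, $\Weyl(K)$ acts only on the first tensor factor, and each step is natural in that factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.gluing}]
Write $F := \Tel_{T^H}(-;E)$, so that $\Gamma^H_K(E) \simeq F(X)$. For $gK \in X$, let $O_g \subseteq X$ be its $\Weyl(H)$-orbit, and let $B_g \subseteq \Weyl(K)$ be the stabilizer of the subset $O_g$. The restriction maps $F(X) \to F(O_g)$ are $B_g$-equivariant, so they induce a map
\begin{equation}
\label{eq.orbits}
F(X) \longrightarrow \prod_{[g] \in \Weyl(H) \backslash X / \Weyl(K)} \coInd_{B_g}^{\Weyl(K)} F(O_g)
\end{equation}
in $\cM^{\htpy \Weyl(K)}$. On underlying objects, this is the restriction map from $F(X)$ to the product of the $F(O)$ over all $\Weyl(H)$-orbits $O \subseteq X$. Hence it is an equivalence. Since $\cM$ is stable and the groups are finite, the product is a sum and coinduction agrees with induction.

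It remains to identify the terms. We have $O_g \cong \Weyl(H)/J_g$, where $J_g := (K_g \cap \Nor(H))/H$. A subgroup of $K_g$ contains a conjugate of $K$ only if it is all of $K_g$. So \eqref{eq.T} shows that for every subgroup $L/H \subseteq J_g$,
\begin{equation}
\label{eq.dichotomy}
(T^H)^{L/H} = T^L \text{ is empty}
\quad \Longleftrightarrow \quad
L = K_g~.
\end{equation}

Suppose that $gK \notin C(H,K)$. Then $K_g \cap \Nor(H) \neq K_g$, so $J_g$ fixes a point of $T^H$ by \eqref{eq.dichotomy}. Hence $F(O_g) \simeq 0$ by Lemma \ref{lem.vanishing}(1).

Suppose that $gK \in C(H,K)$. Then $J_g = K_g/H$, and \eqref{eq.dichotomy} says that $T^H$ isolates $J_g$. By Proposition \ref{prop.tate.telescope}, we have $F(O_g) \simeq E^{\tau(K_g/H)}$, equivariantly for the group
\[
\Weyl_{\Weyl(H)}(J_g) = (\Nor(H) \cap \Nor(K_g))/K_g~.
\]
For $x \in \Nor(H)$ and $y \in \Nor(K)$, we have $(xgK) \cdot y = x (gyg^{-1}) gK$. This lies in $O_g$ exactly when $gyg^{-1} \in \Nor(H)K_g = \Nor(H)$. So $y \mapsto gyg^{-1}$ identifies $B_g$ with $\Weyl_{\Weyl(H)}(J_g)$, and identifies its action on $O_g$ with right multiplication on $\Weyl(H)/J_g$. Substituting into \eqref{eq.orbits} gives the formula.
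\end{proof}

\begin{remark}
\label{rmk.general.coefficients}
Compact generation was used only in Definition \ref{defn.tate} and Proposition \ref{prop.tate.telescope}. For an arbitrary presentable stable $\cM$, one may instead define $E^{\tau J} := \Tel_U(Q/J;E)$ for any finite $Q$-complex $U$ that isolates $J$, for example the disjoint union of the $Q/L$ with $L \subsetneq J$.

To see that this is independent of $U$, let $U'$ be another choice, and consider
\[
\colim_{k,n} \ \uhom \big( \bS[Q/J] \, , \, A_U^{\otimes n} \otimes A_{U'}^{\otimes k} \otimes E \big)
\simeq
\colim_k \Tel_U \big( Q/J ; A_{U'}^{\otimes k} \otimes E \big)~.
\]
The transition maps on the right are equivalences by Lemma \ref{lem.vanishing}(2), because $\bS[U'] \otimes A_{U'}^{\otimes k} \otimes E \in \cI_J$. So the double colimit receives a natural equivariant equivalence from $\Tel_U(Q/J;E)$, and by symmetry also from $\Tel_{U'}(Q/J;E)$. With this definition, Theorem \ref{thm.gluing} holds for every $\cM$, by the same proof.
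\end{remark}

\section{The case of genuine $\Cyc_{p^n}$-$\ZZ$-modules}
\label{sec.cyclic}

In this last section we deduce Theorem \ref{thm.B}, by taking the isolating complex to be a circle.

\begin{local}
Let $p$ be a prime, let $G = \Cyc_{p^n}$, and let $\cM = \Mod_\ZZ$. We write $\Gamma^i_j$ for the gluing functor from $\Cyc_{p^i}$ to $\Cyc_{p^j}$.
\end{local}

\begin{theorem}
\label{thm.cyclic}
We have $\Gamma^i_{i+1} \simeq (-)^{\mathsf{t} \Cyc_p}$ for $0 \leq i < n$. For $0 \leq i<j<l \leq n$, both $\Gamma^i_l$ and $\Gamma^j_l \circ \Gamma^i_j$ are zero. In particular, the gluing functors compose strictly.
\end{theorem}

\begin{lemma}
\label{lem.euler}
Let $J$ be cyclic of order $p^k$ with $k \geq 2$, and let $V$ be a complex character of $J$ whose kernel has index $p$. For every $E \in \Mod_\ZZ^{\htpy J}$, the map $E \to S^{2V} \otimes E$ induced by $S^0 \to S^{2V}$ is null.
\end{lemma}

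\begin{proof}
This map is obtained from the case $E = \ZZ$ by tensoring with $E$ over $\ZZ$. In that case, the Thom isomorphism identifies it with the Euler class $c_1(V)^2 \in H^4(J;\ZZ)$. As $V$ is the $p^{k-1}$-st tensor power of a character, this class is divisible by $p^{2k-2}$. But $2k-2 \geq k$, and $p^k$ annihilates $H^4(J;\ZZ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cyclic}]
As $G$ is abelian, Theorem \ref{thm.gluing} gives $\Gamma^i_j \simeq (-)^{\tau J}$, where $J$ is the subgroup of order $p^{j-i}$ in $Q := \Cyc_{p^{n-i}}$. If $|J| = p$, then $\cI_J$ is generated by the objects induced from the trivial subgroup, and $(-)^{\tau J}$ is the ordinary Tate construction.

Now let $|J| \geq p^2$. Choose a character $V$ of $Q$ whose restriction to $J$ has kernel of index $p$. Its unit circle $S(V)$ isolates $J$, and $A_{S(V)} \simeq S^V$. By Proposition \ref{prop.tate.telescope}, the underlying object of $E^{\tau J}$ is $\colim_r (S^{rV} \otimes E)^{\htpy J}$. Any two consecutive transition maps have null composite by Lemma \ref{lem.euler}, so this colimit vanishes. Thus $\Gamma^i_l \simeq 0$ whenever $l-i \geq 2$.

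The only composites left to consider are $\Gamma^{i+1}_{i+2} \circ \Gamma^i_{i+1}$. So let $|J| = p^2$, let $P \subset J$ have order $p$, and keep $V$ as above. Then $P$ acts trivially on $V$, and $S(V)$ isolates $J/P$ in $Q/P$. Hence the underlying object of $(E^{\tau P})^{\tau (J/P)}$ is
\begin{equation}
\label{eq.composite}
\colim_r \big( S^{rV} \otimes E^{\tau P} \big)^{\htpy (J/P)}~.
\end{equation}
By Proposition \ref{prop.tate.telescope}, we have $E^{\tau P} \simeq \colim_s (A_Q^{\otimes s} \otimes E)^{\htpy P}$ with its residual action, where $Q$ is viewed as a free $Q$-set. This expression commutes with restriction from $Q$ to $J$. It also commutes with tensoring by finite pointed complexes on which $P$ acts trivially.

So in $\Mod_\ZZ^{\htpy (J/P)}$, the map $E^{\tau P} \to S^{2V} \otimes E^{\tau P}$ is the image under an exact functor of the map $E \to S^{2V} \otimes E$ in $\Mod_\ZZ^{\htpy J}$. The latter is null by Lemma \ref{lem.euler}. Therefore consecutive transition maps in \eqref{eq.composite} have null composite, and \eqref{eq.composite} vanishes.
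\end{proof}

\end{document}
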